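\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tri}[6]{#1\xrightarrow{#2}#3\xrightarrow{#4}#5\overset{#6}{\dashrightarrow}}

\begin{document}
\begin{center}
{\large\bf Proper classes and effacement in extriangulated categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

\leftskip10truemm \rightskip10truemm \noindent
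Hu, Zhang and Zhou proved that a class $\xi$ of $\E$-triangles in an
extriangulated category is proper exactly when it defines an extriangulated
structure by restriction. We give a short proof of this theorem from the
axioms. An extension lies in $\xi$ if and only if some $\xi$-inflation kills
it, and also if and only if some $\xi$-deflation kills it. With this test, the
left-right symmetry of saturation becomes the identity
$x_*y^*\delta=y^*x_*\delta$. The proof also shows that two requirements in the
definition of a proper class follow from the others.\\[2mm]
{\bf Keywords:} Extriangulated category; proper class; saturation; closed subfunctor.\\
{\bf 2020 Mathematics Subject Classification:} 18G80; 18E10; 18G25.

\leftskip0truemm \rightskip0truemm

\section{\bf Introduction}

To do relative homological algebra, one keeps only some of the extensions in a
category and asks that the usual formalism survive. The admissible choices were
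studied by Butler and Horrocks \cite{BH} for abelian categories, by Dr\"axler,
Reiten, Smal\o\ and Solberg \cite{DRSS} for exact categories, and by
Beligiannis \cite{Bel} for triangulated categories.

The extriangulated categories of Nakaoka and Palu \cite{NP} cover all these
settings. Hu, Zhang and Zhou carried Beligiannis' proper classes over to an
extriangulated category $(\C,\E,\s)$ and proved the following theorem
\cite[Theorem 3.2]{HZZ}.

\begin{itemize}
\item An isomorphism-closed class $\xi$ of $\E$-triangles is proper if and only
if the restricted triple $(\C,\E_\xi,\s_\xi)$ is extriangulated.
\end{itemize}

\noindent The difficulty is one of symmetry. Proper classes are subject to a
one-sided axiom, saturation, which readily gives (ET4)$^{\rm op}$. But one
needs (ET4) as well.

Two ways of overcoming this are in the literature. In \cite{HZZ}, the dual of
saturation is derived in Proposition 3.9 from (ET4) and three lemmas that
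construct $\E$-triangles with matrix entries. The other way goes through closed
subfunctors, that is, additive subfunctors $\F\subseteq\E$ that are half exact
on $\F$-triangles. Herschend, Liu and Nakaoka proved, for all $n$-exangulated
categories, that half exactness in one variable implies it in the other. They
then showed that it is equivalent to closure of the relative inflations, or
deflations, under composition, and to the axioms for the restricted structure
\cite[Lemma 3.15 and Proposition 3.16]{HLN}; see also
\cite[Proposition 5.5]{INP}. Sakai \cite[Proposition A.4]{Sak} identified proper
classes with closed subfunctors by means of their criterion, and the theorem
follows from these results together. The descriptions of closed subfunctors by
Serre subcategories \cite{Eno} and by the $3\times3$-lemma \cite{CH} also rest
on that criterion.

Our aim is to remove the intermediate steps. We replace the statement
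``$\delta$ lies in $\xi$'' by an equation, in either of two ways:
\[
x_*\delta=0\ \text{ for some $\xi$-inflation }x,
\qquad\text{or}\qquad
y^*\delta=0\ \text{ for some $\xi$-deflation }y.
\]
Saturation and its dual then both say that $x_*y^*\delta=0$ forces $\delta$ to
lie in $\xi$, so there is nothing left to construct. The same test proves the
converse half of the theorem. We use no closed subfunctors, no exactness of
$\E(-,A)\to\E(-,B)\to\E(-,C)$, and no mapping cones or homotopy cartesian
squares. Each of (ET4) and (ET4)$^{\rm op}$ in $(\C,\E,\s)$ is used once, to
supply the data for the same axiom in $(\C,\E_\xi,\s_\xi)$.

Killing an element along a deflation is Grothendieck's idea of effacement
\cite{Gro}. It was applied to extriangulated categories by Ogawa \cite{Oga} and
Enomoto \cite{Eno}. Special cases of the test are familiar, for instance
\cite[Lemma 2.1]{CH}, and saturation and its dual are known properties of
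closed subfunctors \cite[Lemma 3.14]{HLN}. The contribution here is to obtain
the symmetry, and with it the theorem, directly from the test.

The paper has two further sections. Section 2 records the axioms and proves the
one elementary consequence of them that we need. Section 3 proves the theorem,
with the supplement that closure under finite coproducts and under cobase
change can be omitted from the definition of a proper class (see Theorem
\ref{main}). The criterion by composition of inflations or deflations comes out
as well (see Corollary \ref{comp}).

\section{\bf Preliminaries}

Let $\C$ be an additive category and $\E\colon\C^{\rm op}\times\C\to{\rm Ab}$ a
biadditive functor. Elements $\delta\in\E(C,A)$ are called \emph{extensions}.
For $a\colon A\to A'$ and $c\colon C'\to C$, put $a_*=\E(-,a)$ and
$c^*=\E(c,-)$. Since $\E$ is a bifunctor,
\begin{equation}\label{commute}
a_*c^*\delta=c^*a_*\delta .
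\end{equation}
The direct sum of $\delta\in\E(C,A)$ and $\delta'\in\E(C',A')$ is
\begin{equation}\label{sum}
\delta\oplus\delta'=i_*p^*\delta+i'_*p'^*\delta'\in\E(C\oplus C',A\oplus A'),
\end{equation}
where $i,i'$ are the inclusions into $A\oplus A'$ and $p,p'$ are the
projections from $C\oplus C'$.

Let $\s$ assign to each $\delta\in\E(C,A)$ a sequence $A\to B\to C$, given up
to isomorphism of the middle term. If $A\xrightarrow{x}B\xrightarrow{y}C$
represents $\s(\delta)$, we call $\tri{A}{x}{B}{y}{C}{\delta}$ an
\emph{$\E$-triangle realizing $\delta$}, with \emph{inflation} $x$ and
\emph{deflation} $y$. It is \emph{split} if $\delta=0$.

\begin{definition}[{\cite[Definition 2.12]{NP}}]\label{axioms}
The triple $(\C,\E,\s)$ is \emph{extriangulated} if the axioms below hold. In
(ET2), (ET3) and (ET3)$^{\rm op}$ we consider arbitrary $\E$-triangles
\[
\tri{A}{x}{B}{y}{C}{\delta},\qquad \tri{A'}{x'}{B'}{y'}{C'}{\delta'},
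\]
and morphisms $a\colon A\to A'$, $b\colon B\to B'$, $c\colon C\to C'$.

\smallskip
(ET1) The functor $\E$ is biadditive.

(ET2) If $a_*\delta=c^*\delta'$, then some $b$ satisfies $bx=x'a$ and $y'b=cy$.
Moreover, $\s(0)$ is the split sequence $A\to A\oplus C\to C$, and
$\s(\delta\oplus\delta')=\s(\delta)\oplus\s(\delta')$.

(ET3) If $bx=x'a$, then some $c$ satisfies $y'b=cy$ and $a_*\delta=c^*\delta'$.

(ET3)$^{\rm op}$ If $y'b=cy$, then some $a$ satisfies $bx=x'a$ and
$a_*\delta=c^*\delta'$.

(ET4) Given $\E$-triangles $\tri{A}{f}{B}{f'}{D}{\delta}$ and
$\tri{B}{g}{C}{g'}{F}{\delta'}$, there are $\E$-triangles
\[
\tri{A}{gf}{C}{h}{E}{\delta''},\qquad \tri{D}{d}{E}{e}{F}{f'_*\delta'}
\]
with $df'=hg$, $eh=g'$, $d^*\delta''=\delta$ and $f_*\delta''=e^*\delta'$.

(ET4)$^{\rm op}$ Given $\E$-triangles $\tri{D}{f'}{A}{f}{B}{\delta}$ and
$\tri{F}{g'}{B}{g}{C}{\delta'}$, there are $\E$-triangles
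\[
\tri{E}{h}{A}{gf}{C}{\delta''},\qquad \tri{D}{d}{E}{e}{F}{g'^*\delta}
\]
with $hd=f'$, $g'e=fh$, $e_*\delta''=\delta'$ and $g^*\delta''=d_*\delta$.
\end{definition}

These axioms are self-dual. From now on $(\C,\E,\s)$ is extriangulated. The next
lemma is part of \cite[Lemma 3.2 and Proposition 3.3]{NP}. We include its proof,
which needs neither (ET4) nor (ET4)$^{\rm op}$.

\begin{lem}\label{kernel}
Let $\tri{A}{x}{B}{y}{C}{\rho}$ be an $\E$-triangle and $X$ an object.

\emph{(1)} An extension $\delta\in\E(X,A)$ satisfies $x_*\delta=0$ if and only
if $\delta=c^*\rho$ for some $c\colon X\to C$.

\emph{(2)} An extension $\delta\in\E(C,X)$ satisfies $y^*\delta=0$ if and only
if $\delta=a_*\rho$ for some $a\colon A\to X$.

\noindent In particular, $x_*\rho=0$ and $y^*\rho=0$.
\end{lem}

\begin{proof}
By duality it suffices to prove (1). Let $T$ be the split $\E$-triangle
$\tri{B}{1}{B}{}{0}{0}$. Axiom (ET3), applied from the given $\E$-triangle to
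$T$ with $(a,b)=(x,1_B)$, gives $x_*\rho=0$. Hence $x_*c^*\rho=0$ for all $c$.

Conversely, let $x_*\delta=0$, and realize $\delta$ by
$A\xrightarrow{u}M\to X$. Axiom (ET2), applied from this $\E$-triangle to $T$
with $(a,c)=(x,0)$, gives $b\colon M\to B$ with $bu=x$. Now (ET3), applied to
the pair $(1_A,b)$, gives $c\colon X\to C$ with $\delta=c^*\rho$.
\end{proof}

\section{\bf Proper classes of $\E$-triangles}

Fix a class $\xi$ of $\E$-triangles that is closed under isomorphisms. All
$\E$-triangles realizing a given extension $\delta$ are isomorphic, so we may
write $\delta\in\xi$ to mean that they belong to $\xi$. The inflations and
deflations of the $\E$-triangles in $\xi$ are called \emph{$\xi$-inflations}
and \emph{$\xi$-deflations}.

We say that $\xi$ is \emph{closed under base change} if $\delta\in\xi$ implies
$c^*\delta\in\xi$ for all $c$, and \emph{closed under cobase change} if
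$\delta\in\xi$ implies $a_*\delta\in\xi$ for all $a$. It is \emph{saturated}
if, for every $\delta\in\E(C,A)$ and every $\xi$-deflation $y$ ending in $C$,
\begin{equation}\label{S}
y^*\delta\in\xi\ \Longrightarrow\ \delta\in\xi. \tag{S}
\end{equation}
In \cite{HZZ} this condition is worded in terms of the diagram that
\cite[Proposition 3.15]{NP} attaches to any two $\E$-triangles ending in $C$.
If these realize $\delta_1$ and $\delta_2$, and $y_2$ is the deflation of the
second, the requirement there is that $\delta_2\in\xi$ and
$y_2^*\delta_1\in\xi$ imply $\delta_1\in\xi$. This is exactly \eqref{S}.

\begin{definition}[{\cite[Definition 3.1]{HZZ}}]\label{proper}
The class $\xi$ is \emph{proper} if it contains the split $\E$-triangles, is
closed under finite coproducts, base change and cobase change, and is
saturated.
\end{definition}

Put $\E_\xi(C,A)=\{\delta\in\E(C,A)\mid\delta\in\xi\}$, and let $\s_\xi$ be the
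restriction of $\s$. Addition and the action of morphisms on $\E_\xi$ are those
of $\E$. Thus (ET1) for $\E_\xi$ says that it is an \emph{additive subfunctor}
of $\E$: each $\E_\xi(C,A)$ is a subgroup, and these subgroups are preserved by
all $a_*$ and $c^*$.

We can now state the theorem. The equivalence of (1) and (2) is
\cite[Theorem 3.2]{HZZ}.

\begin{thm}\label{main}
For an isomorphism-closed class $\xi$ of $\E$-triangles, the following are
equivalent.

\emph{(1)} $\xi$ is proper.

\emph{(2)} $(\C,\E_\xi,\s_\xi)$ is an extriangulated category.

\emph{(3)} $\xi$ contains the split $\E$-triangles, is closed under base change
and is saturated.
\end{thm}

\begin{rem}
None of the three requirements in (3) follows from the other two. The empty
class fails only the first. For the others, take $\C={\rm Ab}$ and
$\E={\rm Ext}^1$.

(a) Let $\delta\in\E(C,A)$ lie in $\xi$ when $\delta=0$ or $C$ is finite. This
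class is saturated, since a $\xi$-deflation onto an infinite group splits and
has infinite domain. It is not closed under base change along the projection
$\Z\oplus\Z/2\to\Z/2$.

(b) The class defined by $2\delta=0$ meets the first two requirements. The map
$2\colon\Z\to\Z$ is a $\xi$-inflation but its square is not. So (ET4) fails, and
by the theorem $\xi$ is not saturated.
\end{rem}

The proof rests on the following test for membership in $\xi$.

\begin{lem}\label{test}
Suppose that $\xi$ is closed under base change and cobase change. For
$\delta\in\E(C,A)$, the following are equivalent.

\emph{(1)} $\delta\in\xi$.

\emph{(2)} $x_*\delta=0$ for some $\xi$-inflation $x$ starting at $A$.

\emph{(3)} $y^*\delta=0$ for some $\xi$-deflation $y$ ending in $C$.
\end{lem}

\begin{proof}
We use Lemma \ref{kernel} in both directions. If $\delta\in\xi$, take for $x$
and $y$ the morphisms in an $\E$-triangle realizing $\delta$. If (2) or (3)
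holds, then $\delta=c^*\rho$ or $\delta=a_*\rho$ with $\rho\in\xi$, and hence
$\delta\in\xi$.
\end{proof}

The test gives at once the symmetry stated in \cite[Proposition 3.9]{HZZ}.

\begin{prop}\label{symmetry}
Suppose that $\xi$ is closed under base change and cobase change. Then $\xi$ is
saturated if and only if, for every $\delta\in\E(C,A)$ and every
$\xi$-inflation $x$ starting at $A$,
\begin{equation}\label{Sop}
x_*\delta\in\xi\ \Longrightarrow\ \delta\in\xi. \tag{S$^{\rm op}$}
\end{equation}
\end{prop}

\begin{proof}
Assume \eqref{S} and let $x_*\delta\in\xi$. By Lemma \ref{test}, there is a
$\xi$-deflation $y$ with $y^*(x_*\delta)=0$. By \eqref{commute}, this reads
$x_*(y^*\delta)=0$. So $y^*\delta\in\xi$ by Lemma \ref{test} again, and
$\delta\in\xi$ by \eqref{S}. The converse is dual.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(3)$ holds by definition.

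\smallskip
$(3)\Rightarrow(2)$. Let $\delta,\delta'\in\E_\xi(C,A)$ and $a\colon A\to A'$.
Let $y$ be the deflation of an $\E$-triangle realizing $\delta$. Then $y$ is a
$\xi$-deflation and $y^*\delta=0$, so
\[
y^*(a_*\delta)=0\in\xi,\qquad y^*(\delta'-\delta)=y^*\delta'\in\xi .
\]
By \eqref{S}, both $a_*\delta$ and $\delta'-\delta$ lie in $\xi$. Thus $\E_\xi$
is an additive subfunctor, and (ET1) holds. Axioms (ET2), (ET3) and
(ET3)$^{\rm op}$ are inherited from $(\C,\E,\s)$. Indeed, they ask only for
morphisms of $\C$ and for equalities, and direct sums of extensions are given
by \eqref{sum} in both $\E_\xi$ and $\E$.

For (ET4), start with $\delta,\delta'\in\xi$ and take the data provided by (ET4)
in $(\C,\E,\s)$, in the notation of Definition \ref{axioms}. We need only check
that the two new extensions $f'_*\delta'$ and $\delta''$ lie in $\xi$. The first
is a cobase change of $\delta'$. For the second, $f$ is a $\xi$-inflation and
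\[
f_*\delta''=e^*\delta'\in\xi ,
\]
so $\delta''\in\xi$ by Proposition \ref{symmetry}.

For (ET4)$^{\rm op}$, the new extensions are $g'^*\delta$ and $\delta''$. The
first is a base change of $\delta$. For the second, $g$ is a $\xi$-deflation and
$g^*\delta''=d_*\delta\in\xi$, so $\delta''\in\xi$ by \eqref{S}.

\smallskip
$(2)\Rightarrow(1)$. As $\E_\xi$ is an additive subfunctor, $\xi$ contains the
split $\E$-triangles and is closed under base change and cobase change. It is
closed under finite coproducts by \eqref{sum} and (ET2).

It remains to prove \eqref{S}. Let $y$ be a $\xi$-deflation with
$y^*\delta\in\xi$. By Lemma \ref{test}, there is a $\xi$-deflation $y'$ with
\[
(yy')^*\delta=y'^*(y^*\delta)=0 .
\]
By (ET4)$^{\rm op}$ in $(\C,\E_\xi,\s_\xi)$, the composite $yy'$ is a
$\xi$-deflation. So $\delta\in\xi$ by Lemma \ref{test}.
\end{proof}

The argument also recovers \cite[Corollary 3.5]{HZZ} and, for extriangulated
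categories, the composition criterion of \cite[Proposition 3.16]{HLN}.

\begin{cor}\label{comp}
If $\E_\xi$ is an additive subfunctor of $\E$, the following are equivalent.

\emph{(1)} $(\C,\E_\xi,\s_\xi)$ is an extriangulated category.

\emph{(2)} Any composite of two $\xi$-deflations is a $\xi$-deflation.

\emph{(3)} Any composite of two $\xi$-inflations is a $\xi$-inflation.
\end{cor}

\begin{proof}
Condition (1) implies (2) and (3) by (ET4)$^{\rm op}$ and (ET4). The last
paragraph of the preceding proof derives \eqref{S} from (2). Its dual derives
\eqref{Sop} from (3), and then \eqref{S} holds by Proposition \ref{symmetry}.
In either case Theorem \ref{main} gives (1).
\end{proof}

\end{document}
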